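\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
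\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}

\title{Superpotential polytopes and the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a terminal Fano variety of any dimension with a $\Q$-Gorenstein toric degeneration. We show that the tropicalization of one parametrized mirror Laurent polynomial computes all linear systems on $X$: for every Weil divisor $L$ it cuts out a polytope $\Delta_L$ with
$$
h^0(X,L)=\#\{\text{lattice points of }\Delta_L\}.
$$
We deduce that toric degenerations and toric Landau-Ginzburg models pass through the whole minimal model program. Every model of $X$ degenerates to a toric variety. Every terminal Fano variety reached from $X$ by flips, divisorial contractions and passage to a very general fibre has a toric Landau-Ginzburg model obtained by deleting monomials. For threefolds the polynomial determines the entire Mori chamber decomposition.
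\end{abstract}

\maketitle

\section{Introduction}

He and Sheshmani proposed to run the minimal model program (MMP) of a Fano variety on its mirror, and in this way to compute Sarkisov links and the relations among them \cite{HS25,HS26}. In this paper we establish the following dictionary, in every dimension, for Fano varieties with a toric degeneration.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Birational geometry of $X$ & The parametrized Laurent polynomial\\
\hline
sections of a divisor $L$ & lattice points of a tropical polytope $\Delta_L$\\
\hline
the model of $X$ defined by $L$ & the toric variety of $\Delta_L$\\
\hline
contractions and Mori fibres & deletion of monomials\\
\hline
\end{tabular}
\end{center}
The closest earlier results compare quantum periods in dimension three.

\begin{theorem*}[\cite{HS26}, \cite{HSY}]
Let $X\dashrightarrow Y$ be a birational map of $\Q$-factorial terminal Fano threefolds which extracts no divisor and contracts exactly one divisor $E$. Then $\lim_{\lambda\to+\infty}\hat G_{X,\lambda E}(t)=\hat G_Y(t)$.
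\end{theorem*}

To compute a link one needs more than an identity of periods. The limit of the Laurent polynomials has to exist, and this is a hypothesis in \cite{HS26}. The new variety has to degenerate to the toric variety of the new polynomial. Above all, the polynomial has to locate the contractions of $X$ when they are not known in advance. We settle these three points.

Let $X$ be a terminal Fano variety, not necessarily $\Q$-factorial. Suppose that $X$ degenerates to a toric Fano variety $X_0$, as in Definition \ref{def:degeneration}. Let $M$ be the character lattice of $X_0$, let $N$ be its dual, and let $P\subset N_\R$ be the convex hull of the primitive ray generators. The degeneration determines an extension
$$
0\longrightarrow M\longrightarrow \Gamma\longrightarrow \Cl(X)\longrightarrow 0 .
$$
For $b\in\Gamma^\vee=\Hom(\Gamma,\Z)$, write $m(b)\in N$ for its restriction to $M$. A finite set $\cB\subset\Gamma^\vee$ with coefficients $c_b$ gives Laurent polynomials and \emph{superpotential polytopes}
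\begin{align*}
f_\gamma&=\sum_{b\in\cB}c_b\,e^{-b(\gamma)}x^{m(b)}\qquad(\gamma\in\Gamma_\R),\\
\Delta_L&=\{\gamma\in\Gamma_\R \text{ over } L \mid b(\gamma)\ge0\text{ for all }b\in\cB\}.
\end{align*}
For $L\in\Cl(X)$, the \emph{lattice points} of $\Delta_L$ are the elements of $\Gamma$ over $L$ which satisfy these inequalities.

\begin{theorem}\label{main1}
There are a finite set $\cB\subset\Gamma^\vee$ and positive integers $c_b$ such that:
\begin{enumerate}
\item If $\gamma\in\Gamma_\R$ lies over $L$, then $f_\gamma$ has Newton polytope $P$ and period $\hat G_{X,L}(t)$.
\item For every $L\in\Cl(X)$, the number of lattice points of $\Delta_L$ is $h^0(X,L)$.
\item If $\Delta_L\neq\emptyset$, then $\Proj\bigoplus_{k\geq 0} H^0(X,kL)$ has a flat projective degeneration to the normal toric variety of $\Delta_L$.
\end{enumerate}
\end{theorem}

Part (2) does not follow from flatness. A divisor on $X$ need not extend to a $\Q$-Cartier divisor on the total space, and the Weil divisor which it cuts on $X_0$ can have more sections. The missing inequalities come from monomials which are not at vertices of $P$ (Example \ref{ex:quadric}).

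Next, we treat all the steps of the MMP at once.

\begin{theorem}\label{main2}
Let $g\colon X\dashrightarrow Y$ be a birational contraction with exceptional divisors $E_1,\dots,E_l$. Let $h\colon Y\to Z$ be a surjective morphism of normal projective varieties with connected fibres of positive dimension, where $Z$ may be a point. Assume that $Y$ is terminal and that $-K_Y$ is $h$-ample. Put
$$
L=g^{-1}_*h^*A+E_1+\dots+E_l,
$$
where $A$ is a general very ample divisor on $Z$, and take $\gamma$ in the relative interior of $\Delta_L$. Then:
\begin{enumerate}
\item The limit $f^L=\lim_{\lambda\to+\infty}f_{\lambda\gamma}$ exists. It is the sum of the terms $c_bx^{m(b)}$ for which $b$ vanishes on $\Delta_L$.
\item A very general fibre $F$ of $h$ has a toric degeneration whose fan polytope is the Newton polytope of $f^L$.
\item The period of $f^L$ is $\hat G_F(t)$.
\end{enumerate}
\end{theorem}

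The theorems can be read in two directions. For mirror symmetry, one toric degeneration produces mirrors and toric degenerations for all the terminal Fano varieties below $X$. For birational geometry, a Sarkisov link with centre $X$ is found by a polyhedral computation. For threefolds this computation also finds every flip and flop (Corollary \ref{cor:chambers}).

We state the limits of these results. A toric degeneration is assumed throughout. By a toric Landau-Ginzburg model we mean a Laurent polynomial satisfying the period and polytope conditions; we prove nothing about the Calabi-Yau compactification which \cite{HS26} also requires. In dimension at least four the numbers $h^0(X,L)$ need not detect every flip, as the examples of \cite{Tot} show.

Several ingredients have precedents. For smooth $X$, a toric degeneration gives a monotone Lagrangian torus \cite{NNU,GM}, and the period of its disc potential is the quantum period \cite{Ton}. Algebraic approaches to the period identity go through log Calabi-Yau pairs \cite{Man,KY,Joh}. So Theorem \ref{main1}(1) is expected, and is essentially known in the smooth case. We give a direct proof, since we need singular varieties and coefficients which count actual discs. The principle that a tropicalized superpotential enumerates sections is known for flag and cluster varieties \cite{BK,GHKK,RW}. Theorem \ref{main1}(2) proves it without a group action or a cluster structure. Our use of the MMP of a family follows \cite{dFH}, and the use of positive discrepancies to exclude curves through singular points is the mechanism of \cite{HS26,HSY}.

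\subsection*{Outline of the paper}

Section 2 contains the preliminaries. In Section 3 we define $c_b$ as a number of holomorphic discs in a fibre close to $X_0$, and prove a gluing formula for these numbers. In Section 4 we show that every birational model of the total space has a toric central fibre, and that each toric divisor on such a fibre contributes a disc. The main theorems follow. Section 5 gives the applications to Sarkisov links.

\section{Preliminaries}

We work over $\C$. A Fano variety is a normal projective variety $X$ with $-K_X$ ample and $\Q$-Cartier. A birational contraction is a birational map whose inverse contracts no divisor.

\subsection{Quantum periods of terminal Fano varieties}

Let $X$ be a terminal Fano variety of dimension $n$, and let $o\in X$ be very general. A curve in the smooth locus $X_{\rm sm}$ has a class $\beta\in\Hom(\Cl(X),\Z)$. We write $d=-K_X\cdot\beta$. A rational curve through $o$ is free on a resolution, so its anticanonical degree on $X$ is at least $2$.

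\begin{definition}\label{def:period}
For $d\ge2$, let $\overline M_\beta$ be the closure, in the stack of one-pointed stable maps to $X$, of the locus of maps $(\PP^1,\infty)\to(X_{\rm sm},o)$ of class $\beta$. It is empty or of pure dimension $d-2$. Let $\psi$ be the cotangent class. Put
$$
a_\beta=d!\int_{\overline M_\beta}\psi^{d-2},\qquad
\hat G_{X,L}(t)=1+\sum_\beta a_\beta\,e^{-L\cdot\beta}\,t^{-K_X\cdot\beta},\qquad \hat G_X=\hat G_{X,0}.
$$
The \emph{period} of a Laurent polynomial $f$ is $\sum_d \mathrm{const}(f^d)\,t^d$.
\end{definition}

This agrees with the usual regularized quantum period. The following argument is that of \cite[Lemma 2.4]{Wu}; see also \cite{OAI}.

\begin{lemma}
If $X$ has only quotient singularities, then $a_\beta/d!$ is the orbifold invariant $\langle\tau_{d-2}[\mathrm{pt}]\rangle$, summed over the homology classes inducing $\beta$.
\end{lemma}

\begin{proof}
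Maps to the canonical stack which pass through $o$ and have irreducible domain are free. A general one avoids the singular locus. So the virtual class over $o$ differs from $[\overline M_\beta]$ by a cycle of maps with reducible domain. On a component of this cycle, after a generically finite cover, $\psi$ is pulled back from the family of marked components together with their nodes. It suffices to show that this family has dimension less than $d-2$.

If the marked component is contracted and has $k$ nodes, the dimension is at most $k-2$, while $d\ge2k$. Suppose it has degree $d_0>0$. By freeness on a resolution, it moves in dimension at most $d_0-2$. The rational curves of degree less than $2$ sweep out a closed set not containing $o$. Hence a node moves along the marked component only if its branch has degree at least $2$. Every branch has positive degree, so the bound follows.
\end{proof}

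\begin{lemma}[cf.\ \cite{Man}]\label{lem:count}
Let $D\in|-K_X|$. Assume that no nonconstant map $\A^1\to X\setminus D$ passes through $o$. Then for general $p_1,\dots,p_d\in\C$, the number of maps $\varphi\colon\PP^1\to X_{\rm sm}$ of class $\beta$ with
$$
\varphi(\infty)=o,\qquad \varphi^*D=p_1+\dots+p_d
$$
is $a_\beta$. These maps avoid any closed subset of codimension at least two fixed in advance.
\end{lemma}

\begin{proof}
Over the normalization of $\overline M_\beta$, contract the unmarked components of the universal curve. The result is a $\PP^1$-bundle. The divisor $\varphi^*D$ pushes forward to a divisor disjoint from the marked section. After centering, its equation is $z^d+e_2z^{d-2}+\dots+e_d$, where $e_j$ is a section of the $j$-th power of the cotangent line. By the argument principle, the multiplicity of a root is the order of contact of the marked component with $D$ there, plus the degree of the branch attached there.

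Suppose that all the $e_j$ vanish at some stable map. Then the marked component has at most one node and meets $D$ in at most one point. By hypothesis it is contracted, which contradicts stability. Hence the $e_j$ define a morphism to the stack $\PP(2,\dots,d)$ under which $\mathcal O(1)$ pulls back to the cotangent line. The top power of $\mathcal O(1)$ has degree $1/d!$, so this morphism has degree $a_\beta$. Its degree is the stated number of maps.

Free maps of class $\beta$ form a space of dimension $n+d$, and so do the pairs $(o,\sum p_i)$. Hence the maps we count are general in their components. The last assertion follows from \cite[II.3.7]{Kol}.
\end{proof}

\subsection{Families of Fano type}

Let $C$ be a smooth affine curve with a point $0$. A normal variety $\cY$, projective over $C$, is \emph{of Fano type} if $(\cY,\Theta)$ is klt and $-(K_\cY+\Theta)$ is ample over $C$ for some $\Theta\ge0$. This property passes to the target of a birational contraction \cite{PS}. By \cite{BCHM}, such a variety has a small $\Q$-factorialization, on which we can run the MMP over $C$ for any divisor. The MMP ends either with a model on which the divisor is semiample, or with a fibration on whose fibres it is negative.

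\begin{lemma}\label{lem:restrict}
Let $\cY$ be of Fano type over $C$, with normal fibre $Y_0$. Let $\cL$ be the sheaf of a $\Q$-Cartier Weil divisor. Then $\cL|_{Y_0}$ is divisorial. If $\cL$ is nef over $C$, then $H^0(\cY,\cL)\to H^0(Y_0,\cL|_{Y_0})$ is surjective.
\end{lemma}

\begin{proof}
The sheaf $\cL$ is Cohen-Macaulay by \cite[5.25]{KM}, hence so is its restriction to the Cartier divisor $Y_0$. If $\cL$ is nef, then $H^1(\cY,\cL(-Y_0))=0$ by Kawamata-Viehweg vanishing.
\end{proof}

\subsection{Toric degenerations}

\begin{definition}\label{def:degeneration}
A \emph{toric degeneration} of $X$ is a flat projective morphism $\cX\to C\ni0$ from a normal variety such that $-K_\cX$ is $\Q$-Cartier and ample over $C$, the fibre $X_0$ is a normal toric variety, and $X$ is a very general fibre.
\end{definition}

\begin{convention}
The group $\Cl(X)$ is finitely generated. After a finite base change and shrinking $C$, we assume that $\Cl(\cX)/\mathrm{Pic}(C)=\Cl(X)$. We also assume that $C$ has an \'etale coordinate $\eps$ vanishing only at $0$, and that $X_\eps$ is terminal for $\eps\neq0$. The numbers $a_\beta$ and $h^0(X,L)$ are the same for all very general fibres. We write $T\subset X_0$ for the open torus. Since $X_0$ is klt, the pair $(\cX,X_0)$ is plt \cite[5.50]{KM}. In particular $\cX$ is of Fano type.
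\end{convention}

\begin{construction}[The chart]\label{con:chart}
By Lemma \ref{lem:restrict}, the invariant section of $-K_{X_0}$ lifts to a section $s$ of $-K_{\cX/C}$. Let $\cD$ be its divisor and put $\cU=\cX\setminus\cD$. Their fibres are $D_\eps$ and $U_\eps$, and $U_0=T$.

Fix a basis $u_1,\dots,u_n$ of $M$, and let $P^\circ$ be the polar polytope of $P$. Choose $r$ such that $-rK_\cX$ is very ample over $C$ and $rP^\circ$ contains all the $\pm u_j$. Lift the monomial sections of $-rK_{X_0}$ and divide by $s^r$. We obtain functions $y_u$ on $\cU$, for $u\in rP^\circ\cap M$, which restrict to the characters $\chi^u$ on $T$. After shrinking $C$, they embed $\cU$ as a closed subvariety of an affine space over $C$. Put $\chi_j=y_{u_j}$.

The map $(\chi_1,\dots,\chi_n,\eps)$ is \'etale along $T$ and injective on $T$. So for every $R>1$ and all small $\delta>0$, it has a holomorphic inverse
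$$
\Phi\colon\{R^{-1}<|\chi_j|<R\}\times\{|\eps|<\delta\}\longrightarrow\cU
$$
extending the inclusion of the torus. We call its image \emph{the chart}.
\end{construction}

Let $B_k\subset\cU$ be the set of values at $0$ of nonconstant polynomial maps of degree at most $k$ from $\A^1$ to a fibre of $\cU$. Up to rescaling of $\A^1$, the remaining coefficients of such a map lie in a weighted projective space. Hence $B_k$ is closed. It is disjoint from $T$, because a torus contains no $\A^1$. In particular Lemma \ref{lem:count} applies to $X$ with $D=\cD|_X$.

\begin{construction}[The group $\Gamma$]
Consider pairs $(\cL,e)$, where $\cL$ is a divisorial sheaf on $\cX$ and $e$ is a generator of $\cL|_T$. We identify pairs up to isomorphism, twists by $\mathrm{Pic}(C)$, and rescaling of $e$. They form a group $\Gamma$. Since $\mathrm{Pic}(T)=0$ and the units on $T$ are monomials, $\Gamma$ is an extension of $\Cl(X)$ by $M$. Here $u\in M$ corresponds to $(\mathcal O,\chi^u)$. Put $\kappa=(\mathcal O(-K_{\cX/C}),s|_T)$.

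Let $\varphi$ be a holomorphic disc in the smooth locus of a fibre, with boundary in the chart. The generator $e$ extends to a continuous trivialization of $\cL$ on the chart, uniquely up to homotopy. Let $b(\cL,e)$ be the degree of $\varphi^*\cL$ relative to this trivialization on the boundary. We call $b\in\Gamma^\vee$ the \emph{class} of $\varphi$. It is locally constant in families of such discs. The vector $m(b)$ records the winding numbers of the boundary, and $b(\kappa)=\deg\varphi^*\cD$.
\end{construction}

\section{The potential associated to a toric degeneration}

When $\eps$ is small, a map counted in Lemma \ref{lem:count} stays in the chart except near the points $p_i$. We show that the discs around these points can be counted independently. For this we introduce a parameter $\tau$ which turns off their interaction.

\subsection{Systems of discs}

\begin{construction}\label{con:system}
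Fix $p_1,\dots,p_d\in\C$ such that the closed discs $\DD_i=\{|z-p_i|\le1\}$ are disjoint. Fix $m_1,\dots,m_d\in P\cap N$, and write $m_{ij}=\langle u_j,m_i\rangle$. Note that $|m_{ij}|\le r$.

The unknown $w=(w_{ij})$ consists of polynomials $w_{ij}$ in $(z-p_i)^{-1}$, of degree at most $2r$ and without constant term. We require $\|w\|<1/2$, where $\|w\|$ is the sum of the absolute values of the coefficients. Put
$$
\rho_{ij}=(z-p_i)^{m_{ij}}(1+w_{ij}),\qquad \rho_i=(\rho_{i1},\dots,\rho_{in}).
$$
For $k\ne i$, fix a branch of $\log\rho_k$ on $\DD_i$ which is holomorphic in $w$. The parameter space is
$$
\cP=\{(\eps,\tau,\xi_1,\dots,\xi_d)\in\C\times\C\times(\C^n)^d\mid |\eps|<\delta,\ |\tau|<2,\ |\xi_i|<1\}.
$$
Take $R$ large and then $\delta$ small. We get loops
\begin{equation}\label{eq:loop}
\partial\DD_i\longrightarrow U_\eps,\qquad z\longmapsto\Phi\Big(e^{\xi_i}\rho_i(z)\prod_{k\ne i}\rho_k(z)^\tau,\ \eps\Big),
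\end{equation}
where all operations are coordinatewise.

We call $w$ a \emph{solution} if, for each $i$, the functions $(z-p_i)^ry_u$ on the $i$-th loop extend holomorphically over $\DD_i$. The loops then bound holomorphic discs $\varphi_i\colon\DD_i\to X_\eps$ which map $\DD_i\setminus\{p_i\}$ to $U_\eps$. The rational number $\deg\varphi_i^*D_\eps$ is the largest pole order of the $y_u\circ\varphi_i$ divided by $r$, so it lies in $[0,1]$. We say that $\varphi_i$ \emph{has a pole} if this number is positive. A solution is \emph{full} if every $\varphi_i$ has a pole. The solutions form an analytic subset $\cS\subset\cP\times\{\|w\|<1/2\}$, defined by the vanishing of Laurent coefficients.
\end{construction}

\begin{lemma}\label{lem:finite}
For small $\delta$, the projection $\cS\to\cP$ is proper with finite fibres.
\end{lemma}

\begin{proof}
Consider a solution with $\eps=0$, allowing the other inequalities to be non-strict. The punctured discs map to $T$, so $1+w_{ij}$ has no zero in $\DD_i\setminus\{p_i\}$. It has none outside $\DD_i$, since $\|w\|\leq 1/2$. Hence $w=0$. By compactness, all solutions have $\|w\|\le1/4$ once $\delta$ is small. This gives properness. The fibres are compact analytic subsets of a vector space, so they are finite.
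\end{proof}

Two special cases matter. For fixed $\eps$, each depends on a single vector $\xi\in\C^n$.
\begin{itemize}
\item In the \emph{local problem}, $d=1$ and $\xi=\xi_1$. The parameter $\tau$ plays no role. For general $d$, the system at $\tau=0$ is a product of $d$ local problems.
\item In the \emph{closed problem}, $\sum m_i=0$, $\tau=1$, and all the $\xi_i$ equal $\xi$. The discs glue with the map $\Phi(e^\xi\prod_i\rho_i,\eps)$ on their complement. The result is a map $\PP^1\to X_\eps$ sending $\infty$ to $\Phi(e^\xi,\eps)$.
\end{itemize}

\subsection{Transversality}

Consider a solution of either problem. Suppose that each $\varphi_i$ lies in the smooth locus and that $\varphi_i^*D_\eps$ is $p_i$ or $0$. Using the frame $\chi_j\,\partial/\partial\chi_j$, glue the bundles $\varphi_i^*T_{X_\eps}(-\log D_\eps)$ to the trivial bundle outside the discs. This gives a vector bundle $\cV$ on $\PP^1$. We call the solution \emph{regular} if, in addition, $\cV$ is trivial and $\varphi_i(p_i)\notin B_r$ whenever $\varphi_i$ has no pole.

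\begin{lemma}\label{lem:regular}
Fix a small $\eps\ne0$. For almost all $\xi$, every solution of the local or the closed problem is regular.
\end{lemma}

\begin{proof}
The solution set is finite over the space of $\xi$. So it suffices to prove regularity at almost all points of each $n$-dimensional component $W$.

Let $\mu\colon\widetilde X\to X_\eps$ be a resolution which is an isomorphism over the smooth locus, and such that the preimage of the singular locus is a divisor $\bigcup G_k$. The discrepancies $\alpha_k$ of the $G_k$ are positive. The discs lift to maps $\widetilde\varphi_i$ to $\widetilde X$. The meromorphic maps $\DD_i\times W_{\rm sm}\dashrightarrow\widetilde X$ are holomorphic outside codimension two. Hence, near almost every point of $W$, the vector $\xi$ is a coordinate on $W$, the lifts depend holomorphically on $\xi$, and the set $I$ of indices with a pole is constant.

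Glue the bundles $\widetilde\varphi_i^*T_{\widetilde X}$ to the trivial bundle as above, and call the result $\widetilde\cV$. Near the boundary circles, the derivative $v_j=\partial\widetilde\varphi_i/\partial\xi^j$ with respect to the $j$-th coordinate of $\xi$ has components
$$
\delta_{jk}+\frac{\partial}{\partial\xi^j}\sum_{i'}\log(1+w_{i'k}),\qquad k=1,\dots,n.
$$
These functions are holomorphic outside the discs and take the values $\delta_{jk}$ at $\infty$. So the $v_j$ are global sections of $\widetilde\cV$, and $v_1\wedge\dots\wedge v_n\ne0$. For $i\in I$, the point $\widetilde\varphi_i(p_i)$ stays in $\mu^{-1}(D_\eps)$ as $\xi$ varies. Hence the wedge product vanishes at $p_i$, and $\deg\widetilde\cV\ge|I|$.

On the other hand, computing the degree with the section $s$ gives
$$
\deg\widetilde\cV=\sum_{i\in I}\deg\varphi_i^*D_\eps-\sum_{i,k}\alpha_k\deg\widetilde\varphi_i^*G_k\le|I|.
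$$
So equality holds throughout. The discs avoid the singular locus, and $\varphi_i^*D_\eps=p_i$ for $i\in I$. The wedge product has simple zeros at these points and no other zeros. The $v_j$ are tangent to $D_\eps$ there, so they trivialize $\cV$.

For $i\notin I$, it follows that $\xi\mapsto\varphi_i(p_i)$ is a submersion. For small $\delta$, the set $B_r\cap U_\eps$ is a proper closed subset of $U_\eps$. So this map avoids it almost everywhere.
\end{proof}

At $\tau=0$, we call a solution regular if its $d$ local factors are regular.

\begin{lemma}\label{lem:open}
Consider a regular solution, either at $\tau=0$ or of the closed problem.
\begin{enumerate}
\item If it is full, then $\cS\to\cP$ is a local homeomorphism at this solution.
\item If it is not full, then it is not a limit of full solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider holomorphic discs near $\varphi_i$ which are H\"older continuous up to the boundary, lie in a fibre of $\cX\to C$, and send $p_i$ to $\cD$. Along $\varphi_i$, both $\cX$ and $\cD$ are smooth over $C$. So these discs form a Banach manifold which is smooth over the $\eps$-line. Its relative tangent space consists of the sections of $\varphi_i^*T_{X_\eps}(-\log D_\eps)$.

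On $\partial\DD_i$, write the coordinates $\chi$ of such a disc as
$$
(z-p_i)^{m_i}\exp(h_i^++h_i^-),
$$
where $h_i^+$ is holomorphic inside the circle, and $h_i^-$ is holomorphic outside it and vanishes at $\infty$. Each $\chi_j$ extends over the disc with a pole of order at most $r$ at $p_i$. Hence each component of $\exp h_i^-$ is a polynomial in $(z-p_i)^{-1}$ of degree at most $2r$. Conversely, nearby solutions give nearby discs, because the holomorphic functions $(z-p_i)^ry_u\circ\varphi_i$ have no common zero. So near our solution, $\cS$ is defined by the equations
$$
h_i^+=\xi_i+\tau\sum_{k\ne i}\big(m_k\log(z-p_k)+h_k^-\big),\qquad i=1,\dots,d.
$$
Their derivative with respect to the discs is
$$
(v_i)_i\longmapsto\Big(v_i^+-\tau\sum_{k\ne i}v_k^-\Big)_i,
$$
where $v_i=v_i^++v_i^-$ is decomposed in the frame $\chi_j\,\partial/\partial\chi_j$.

A holomorphic function outside the discs which vanishes at $\infty$ is uniquely a sum of negative parts, one for each disc. Therefore, for $\tau=1$, the kernel and cokernel of the derivative are the \v Cech groups $H^0$ and $H^1$ of $\cV(-\infty)$. For $\tau=0$ the same holds in each local factor. These groups vanish because $\cV$ is trivial. The implicit function theorem gives (1).

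(2) Suppose that $\varphi_i$ has no pole and is a limit of discs $\varphi_i^\nu$ which have one. The principal parts of $y\circ\varphi_i^\nu$ are nonzero and tend to $0$. Substitute $z=p_i+\lambda_\nu/\zeta$, where $\lambda_\nu\to0$ is chosen so that the principal part becomes a polynomial in $\zeta$ of norm one. A subsequence converges to a nonconstant polynomial map $\A^1\to U_\eps$ of degree at most $r$. Its value at $0$ is $\varphi_i(p_i)$, which contradicts $\varphi_i(p_i)\notin B_r$.
\end{proof}

\subsection{The gluing formula}

Call a parameter \emph{good} if it has $\tau=0$ or belongs to the closed problem, and all the solutions over it are regular.

\begin{lemma}\label{lem:degree}
For $b_1,\dots,b_d\in\Gamma^\vee$, the number of full solutions whose discs have classes $b_1,\dots,b_d$ is the same over all good parameters.
\end{lemma}

\begin{proof}
Let $\cS'$ be an irreducible component of $\cS$ of dimension $\dim\cP$ which contains a full solution. By Lemma \ref{lem:finite}, it is a finite branched covering of the connected manifold $\cP$. Full solutions are dense in it. By Lemma \ref{lem:open}, its points over a good parameter are full and unramified, so their number is the degree of $\cS'$. The same lemma shows that every full solution over a good parameter lies on exactly one such component.

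Consider the solutions for which some vector-valued function $((z-p_i)^ry_u\circ\varphi_i)_u$ meets the affine cone over the singular locus of the fibre, including its vertex. Such an intersection cannot occur on $\partial\DD_i$. So these solutions form a closed analytic set, by the proper mapping theorem. This set does not contain the points of $\cS'$ over a good parameter. Its complement in $\cS'$ is therefore connected, and the classes of the discs are constant on it.
\end{proof}

\begin{definition}
For $b\in\Gamma^\vee$ with $m(b)\in P$, let $c_b$ be the number of full solutions of class $b$ of the local problem with $m_1=m(b)$, for small $\eps\ne0$ and almost all $\xi$. For other $b$ put $c_b=0$. Let $\cB=\{b\mid c_b>0\}$.
\end{definition}

These numbers are well defined by Lemmas \ref{lem:regular} and \ref{lem:degree}. The set $\cB$ is finite, and $b(\kappa)=1$ for $b\in\cB$. We regard curve classes $\beta$ as the elements of $\Gamma^\vee$ which vanish on $M$, and we put $a_\beta=0$ if $-K_X\cdot\beta=1$.

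\begin{proposition}\label{prop:glue}
If $d=-K_X\cdot\beta\ge1$, then
$$
a_\beta=\sum_{b_1+\dots+b_d=\beta}c_{b_1}\cdots c_{b_d}.
$$
\end{proposition}

\begin{proof}
Let $(p_i)$ range over a small ball of configurations as in Construction \ref{con:system}. The constants $R$ and $\delta$ can be chosen uniformly on this ball. Put $Q=\prod(z-p_i)$ and $o=\Phi(e^\xi,\eps)$.

Consider maps $\PP^1\setminus\{p_1,\dots,p_d\}\to U_\eps$ with value $o$ at $\infty$, such that all the $Q^ry_u$ are polynomials. We claim that the coefficients of these polynomials stay bounded as $\eps\to0$. Otherwise we substitute $z=\lambda/\zeta$ with suitable $\lambda\to\infty$. In the limit we get a nonconstant polynomial map from the $\zeta$-line to $T$, which is impossible.

So these maps accumulate only on maps to $T$. The latter have the form
$$
e^\xi\prod_i(z-p_i)^{m_i},\qquad m_i\in P\cap N,\qquad \sum m_i=0.
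$$
For small $\eps$, our maps therefore lie in the chart outside the discs, and the zeros of $Q^r\chi_j$ are close to the $p_i$. Grouping these zeros defines the polynomials $w_{ij}$. Thus the maps correspond bijectively to the solutions of the closed problems, as $(m_i)$ varies.

Take $\eps$ small and very general. Choose $(p_i)$ and $\xi$ outside a set of measure zero, so that Lemmas \ref{lem:count} and \ref{lem:regular} both apply. Then $a_\beta$ is the number of full solutions of closed problems whose classes add up to $\beta$. By Lemma \ref{lem:degree} we may count them at $\tau=0$, where the system is a product of local problems.
\end{proof}

\section{Proof of the main theorems}

We first show that the central fibre stays toric under the MMP of the total space.

\begin{lemma}\label{lem:toric}
Let $\cX\dashrightarrow\cY$ be a birational contraction over $C$, with $\cY$ normal and projective over $C$. Then $Y_0$ is a normal toric variety. The map is an isomorphism near $T$, and it identifies $T$ with the open torus of $Y_0$.
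\end{lemma}

\begin{proof}
No divisor is extracted, so $Y_0$ is the transform of $X_0$, with multiplicity one. Let $\Theta=\frac1kG$, with $G\in|-kK_\cX|$ general and $k$ large and divisible. The pair $(\cX,X_0+\Theta)$ is plt, and its log canonical divisor is $\Q$-linearly trivial over $C$. Its pushforward to $\cY$ is crepant birational to it. The contracted divisors have coefficients less than one, so the pushforward is plt as well. Hence $Y_0$ is normal \cite[5.51]{KM}. By adjunction, $(X_0,\Theta|_{X_0})$ is crepant birational to a pair on $Y_0$ with effective boundary.

Let $S\subset Y_0$ be a prime divisor which is exceptional over $X_0$. We may choose $G$ so that it does not contain the centre of $S$. Then the log discrepancy of $S$ with respect to $X_0$ is at most $1$. So its centre misses the smooth variety $T$. The log discrepancy of $S$ with respect to the toric pair $(X_0,D_0)$ is therefore less than $1$. It is a nonnegative integer, hence zero. Thus $S$ is a toric valuation.

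Choose a smooth projective toric variety $V$ over $X_0$ on which all such $S$ appear. Then $V\dashrightarrow Y_0$ is a birational contraction. So $Y_0$ is $\Proj$ of the section ring of a big divisor on $V$. This divisor is linearly equivalent to an invariant one. Hence $Y_0$ is toric, and the map is the identity on $T$.

The morphism $\cY\to C$ is smooth along the smooth locus of $Y_0$. The sections $s$ and $s^ry_u$ push forward to anticanonical and pluri-anticanonical sections on $\cY$. They restrict to the corresponding monomial sections on $Y_0$. Hence the $y_u$ are regular near $T\subset Y_0$, and $(\chi_1,\dots,\chi_n,\eps)$ is \'etale there. So $\cY\dashrightarrow\cX$ is an \'etale birational morphism near $T$, that is, an open immersion.
\end{proof}

For a divisorial sheaf $\cL$ on $\cX$, write $\cL_\cY$ for its transform on $\cY$. By Lemma \ref{lem:toric}, a generator $e$ of $\cL|_T$ is a rational section of $\cL_\cY$ on the smooth locus of $Y_0$. So it has an order $\ord_m(e)$ along the toric divisor of $Y_0$ with primitive ray generator $m$.

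\begin{lemma}\label{lem:basic}
For every $\cY$ as in Lemma \ref{lem:toric} and every primitive ray generator $m$ of $Y_0$, the homomorphism $(\cL,e)\mapsto\ord_m(e)$ belongs to $\cB$.
\end{lemma}

\begin{proof}
The sections $s^ry_u$ are regular on $\cY$. Hence $\langle u,m\rangle\ge-r$ for all $u\in rP^\circ\cap M$, and so $m\in P$.

The disc $z\mapsto e^\xi z^m$ lies in the smooth locus of $Y_0$. It meets the divisor of $s$ only at $z=0$, and transversally. Its bundle $\cV$ is trivialized by the invariant vector fields. Apply the implicit function argument of Lemma \ref{lem:open}(1) on $\cY$. For small $\xi$ and $\eps$, we obtain discs $\varphi_{\xi,\eps}$ in $Y_\eps$ with $h^+=\xi$, which meet the divisor of $s$ only at $0$.

The map $(z,\xi)\mapsto\varphi_{\xi,\eps}(z)$ is a submersion to $Y_\eps$ for $\eps=0$, and hence for small $\eps$. For small $\eps\ne0$, the map $Y_\eps\dashrightarrow X_\eps$ is an open immersion outside a set of codimension at least two. For almost all small $\xi$ the disc avoids this set. It is then a full solution of the local problem in $X_\eps$. We may compute its class on $\cY$ and let $\eps\to0$. The result is $\ord_m$.
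\end{proof}

Take $\cY=\cX$. The disc $z\mapsto e^\xi z^m$ is the only solution of the local problem at $\eps=0$, and $\cS\to\cP$ is a local homeomorphism there. So each vertex of $P$ comes from exactly one $b\in\cB$, and this $b$ has $c_b=1$.

Put $\Sigma=\{\gamma\in\Gamma\mid b(\gamma)\ge0\text{ for all }b\in\cB\}$.

\begin{proposition}\label{prop:sections}
Let $\cL$ be a divisorial sheaf on $\cX$. The image of $H^0(\cX,\cL)\to H^0(T,\cL|_T)$ is spanned by the generators $e$ with $(\cL,e)\in\Sigma$.
\end{proposition}

\begin{proof}
Suppose that a generator $e$ is the restriction of a section $\sigma$. Let $b\in\cB$. Take $\eps$ so small that $\sigma$ has no zero on the part of the chart used in the local problem, and take a disc $\varphi$ of class $b$ in $X_\eps$. Then $b(\cL,e)$ is the number of zeros of $\varphi^*\sigma$. Hence $(\cL,e)\in\Sigma$.

Now run the $\cL$-MMP over $C$ on a small $\Q$-factorialization of $\cX$, and let $\cY$ be its last birational model. Then $H^0(\cX,\cL)=H^0(\cY,\cL_\cY)$. We claim that
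$$
H^0(\cY,\cL_\cY)\longrightarrow H^0(Y_0,\cL_\cY|_{Y_0})
$$
is surjective. If $\cL_\cY$ is nef, this is Lemma \ref{lem:restrict}. Otherwise $Y_0$ is covered by curves on which $\cL_\cY$ is negative, and the target is zero.

The variety $Y_0$ is toric and $\cL_\cY|_{Y_0}$ is divisorial. So the target is spanned by the generators $e$ with $\ord_m(e)\ge0$ for all ray generators $m$ of $Y_0$. By the first paragraph, all these generators lie in $\Sigma$. Conversely, every $e$ with $(\cL,e)\in\Sigma$ satisfies these inequalities, by Lemma \ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
All the $m(b)$ lie in $P$, every vertex of $P$ occurs, and the coefficients are positive. So $f_\gamma$ has Newton polytope $P$. By Proposition \ref{prop:glue},
$$
\mathrm{const}(f_\gamma^d)=\sum_{-K_X\cdot\beta=d}a_\beta\,e^{-L\cdot\beta}\qquad(d\geq1).
$$
This proves (1).

Extend $L$ to a divisorial sheaf $\cL$ on $\cX$. The module $H^0(\cX,\cL)$ is locally free over $C$, of rank $h^0(X,L)$. The kernel of its restriction to $T$ is $\eps H^0(\cX,\cL)$. Non-proportional generators of $\cL|_T$ are linearly independent. So (2) follows from Proposition \ref{prop:sections}.

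The algebra $\bigoplus_kH^0(\cX,\cL^{[k]})$ is flat over $C$, and it is finitely generated by \cite{BCHM}. By Proposition \ref{prop:sections}, its quotient by $\eps$ is the monoid algebra of the lattice points in the cone over $\Delta_L$. Taking $\Proj$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\cB_L$ be the set of $b\in\cB$ which vanish on $\Delta_L$. Every other $b\in\cB$ is positive at $\gamma$. This proves (1).

\textbf{Step 1: The degeneration.} The general divisor $A$ does not contain the centre of any $E_i$ on $Z$. Hence $H^0(X,kL)=H^0(Z,kA)$ for $k\ge0$, and the divisors in the stable base locus of $L$ are exactly the $E_i$. Extend $L$ to $\cL$. The $\cL$-MMP contracts exactly the divisors $\cE_i$ extending the $E_i$, and it ends with a semiample fibration $\cY'\to\cZ$. Let $\cY$ be the ample model of $-K_{\cY'}$ over $\cZ$. The very general fibre of $\cY'\to C$ is isomorphic to $Y$ in codimension one over $Z$. So $\cY\to\cZ$ is a family over $C$ with very general member $Y\to Z$. The map $\cX\dashrightarrow\cY$ is a birational contraction, and $-K_\cY$ is ample over $\cZ$.

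By Lemma \ref{lem:toric} and the proof of Theorem \ref{main1}(3), $Y_0\to Z_0$ is a toric morphism and $Z_0$ is the toric variety of $\Delta_L$. Let $M_Z\subset M$ be the saturated sublattice parallel to $\Delta_L$, and put $N_F=M_Z^\perp\subset N$. Over the open torus of $Z_0$, the morphism is a product. Its fibre $F_0$ is the toric Fano variety whose rays are the rays of $Y_0$ lying in $N_F$. Let $P_F$ be the fan polytope of $F_0$.

Take a point $z_0$ of the open torus of $Z_0$. The variety $\cZ$ is smooth at $z_0$, and $\cY$ is Cohen-Macaulay. So $\cY\to\cZ$ is flat over a neighbourhood of $z_0$. Its restriction to a very general smooth curve through $z_0$ is a toric degeneration of $F$ to $F_0$. The section $s$ restricts to a lift of the invariant anticanonical section of $F_0$.

\textbf{Step 2: The polytope.} Let $m$ be a primitive ray generator of $Y_0$. If $m\in N_F$, then its divisor dominates $Z_0$. In this case $\ord_m$ vanishes on $\Delta_L$, so $\ord_m\in\cB_L$ by Lemma \ref{lem:basic}. Hence the Newton polytope of $f^L$ contains $P_F$. If $m\notin N_F$, then $\ord_m$ is nonconstant and nonnegative on $\Delta_L$. It is then positive on the relative interior.

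Conversely, let $b\in\cB_L$. Clearly $m(b)\in N_F$. By Lemma \ref{lem:toric}, the divisor $\cE_i$ misses $T$. It therefore defines an element $[\cE_i]=(\mathcal O(\cE_i),1)$ of $\Sigma$. Every section of $\cL$ vanishes on $\cE_i$. So if $\gamma'$ is a lattice point of $\Delta_L$, then $\gamma'-[\cE_i]\in\Sigma$. Such a point exists, since $L$ is effective. It follows that $b([\cE_i])=0$.

Let $k\geq1$, and let $u\in M$ map to a point of $kP_F^\circ$ in $M/M_Z$. We may assume that $\gamma$ is rational. For $k'$ large and divisible, the element $k\kappa+u+k'\gamma$ has nonnegative order along every toric divisor of $Y_0$, and its class is ample on $\cY$ over $C$. By Lemma \ref{lem:restrict} it lifts to a section on $\cY$. On $\cX$ this section has poles only along the $\cE_i$. Hence
$$
k\kappa+u+k'\gamma+k''\sum_i[\cE_i]\in\Sigma
$$
for large $k''$. Applying $b$ gives $k+\langle u,m(b)\rangle\ge0$. Thus $m(b)\in P_F$, which proves (2).

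\textbf{Step 3: The period.} Let $b_1,\dots,b_d\in\cB$ add up to a curve class $\beta$. Then $L\cdot\beta=\sum b_i(\gamma)$, and this vanishes if and only if all the $b_i$ lie in $\cB_L$. By Proposition \ref{prop:glue},
$$
\mathrm{const}\big((f^L)^d\big)=\sum_{-K_X\cdot\beta=d,\ L\cdot\beta=0}a_\beta .
$$
By Lemma \ref{lem:count}, the right side counts the maps $\varphi\colon\PP^1\to X_{\rm sm}$ with $\varphi(\infty)=o$, $\varphi^*D=\sum p_i$ and $\deg\varphi^*L=0$. The last condition says that $\varphi$ misses the support of $L$.

Choose a smooth open set $X^\circ\subset X$ which $g$ maps isomorphically onto an open set $Y^\circ\subset Y$. We can arrange that $Y\setminus Y^\circ$ and $X\setminus(X^\circ\cup\bigcup E_i)$ have codimension at least two. By the last assertion of Lemma \ref{lem:count}, our maps lie in $X^\circ$. They have degree zero on $h^*A$, so they lie in the fibre $F$ through $g(o)$.

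By Step 1, Lemma \ref{lem:count} also applies to $F$ with the divisor $(g_*D)|_F$. The maps which it counts lie in $F\cap Y^\circ$. So the two sets of maps coincide, and (3) follows.
\end{proof}

\section{Applications}

We now read the birational geometry of $X$ from $\cB$. Mori chambers are taken on a small $\Q$-factorialization of $X$.

\begin{corollary}\label{cor:chambers}
Let $X$ be a terminal Fano variety of dimension $n$ with a toric degeneration.
\begin{enumerate}
\item A class $L$ has an effective multiple if and only if $\Delta_L\ne\emptyset$. In that case its Iitaka dimension is $\dim\Delta_L$, and $\vol(L)=n!\vol(\Delta_L)$.
\item If a Fano variety $Z$ is the target of a rational contraction of $X$, then $Z$ has a toric degeneration. If $Z$ is also terminal, it has a toric Landau-Ginzburg model.
\item Suppose $n=3$. The open Mori chambers are the connected components of the subset of the big cone on which $L\mapsto\vol(\Delta_L)$ is locally polynomial.
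\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main1}(2). For (2), apply Theorem \ref{main1}(3) to the pullback of a multiple of $-K_Z$. On the generic fibre of the resulting family, the polarization is a multiple of the anticanonical class. The central fibre is reduced and irreducible, so the same holds on the total space near it. Thus the family is a toric degeneration, and in the terminal case Theorem \ref{main1}(1) applies to it.

For (3), the volume is polynomial on each chamber. We show that the polynomial changes across every interior wall. The models on the two sides are related by a divisorial contraction or a flip $Y_2\dashrightarrow Y_1$ \cite[\S3]{HM}. Let $H_i$ be the pullback, to a common resolution, of the transform of $L$ on $Y_i$. The two polynomials are $H_1^3$ and $H_2^3$. Take $L$ near the wall in the chamber of $Y_1$. Then $H_2=H_1+G$, where $G$ is nonzero, effective and exceptional over $Y_1$. Hence
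$$
H_2^3-H_1^3=3H_1G^2+G^3 .
$$
If a divisor is contracted to a curve, then $H_1G^2<0$. If it is contracted to a point, then $G^3>0$. In both cases $G$ can be scaled with $H_1$ fixed, so the difference is not identically zero.

For a flip, $G$ is also exceptional over $Y_2$. So $0=H_2^2G=2H_1G^2+G^3$, and the difference equals $H_1G^2$. By the negativity lemma, the image of $G$ in $Y_1$ contains the flipped curves. Restricting to a general hyperplane section of $Y_1$ gives $H_1G^2<0$.
\end{proof}

Since $b(\kappa)=1$ for all $b\in\cB$, the polytope $\Delta_{L+\lambda K_X}$ is a translate of
$$
\{\gamma\text{ over }L\mid \min_{b\in\cB}b(\gamma)\ge\lambda\}.
$$
So the models in the MMP with scaling of $L$ degenerate to the toric varieties of the superlevel sets of the tropicalized potential.

Suppose that $\Cl(X)$ has rank two and that $X$ is the anticanonical centre of a Sarkisov link over a point. The two ends of the link correspond to the two boundary rays $L_\pm$ of the cone $\{L\mid\Delta_L\ne\emptyset\}$. The base of each end degenerates to the toric variety of $\Delta_{L_\pm}$, and its fibre has the toric Landau-Ginzburg model $f^{L_\pm}$. In higher rank, the same procedure applies to each Mori fibre space in the corresponding relation.

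\begin{example}[Monomials away from the vertices]\label{ex:quadric}
Let $\cX=\{\zeta_0\zeta_2=\zeta_1^2-\eps^2\zeta_3^2\}\subset\PP^3\times\A^1$. Here $X=\PP^1\times\PP^1$ and $X_0=\PP(1,1,2)$. The vertices $(0,1)$ and $(\pm1,-1)$ of $P$ give classes $b_0$ and $b_\pm$. The two small resolutions of $\cX$ give classes $b_1$ and $b_2$ over the point $(0,-1)$. The coefficient of $t^2$ in $\hat G_X$ is $4$, so these five classes make up $\cB$, each with coefficient one.

The two rulings are $b_0+b_1$ and $b_0+b_2$, and $b_++b_-=b_1+b_2$. Let $L$ have bidegree $(k_1,k_2)$ with $k_i\geq0$. Sorting the lattice points of $\Delta_L$ by $j=b_0(\gamma)$ gives
$$
h^0(X,L)=\sum_{j=0}^{\min(k_1,k_2)}(k_1+k_2-2j+1)=(k_1+1)(k_2+1).
$$
The upper limit of the sum is imposed by $b_1$ and $b_2$. For bidegree $(2,0)$, the vertices alone would give $4$ instead of $3$.
\end{example}

\begin{example}[A Sarkisov link in every dimension]
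Let $n\ge3$ and $2\le k\le n$. Let $X$ be the blow-up of $\PP^n$ along a general hypersurface of degree $k$ in the hyperplane $\zeta_0=0$. Degenerate this hypersurface to $\zeta_1\cdots\zeta_k=0$. The limit of $X$ is a terminal toric Fano variety, so only the vertices contribute:
$$
f_0=x_0+x_1+\dots+x_n+x_0(x_1+\dots+x_k),\qquad x_0x_1\cdots x_n=1.
$$
Let $H$ be the hyperplane class and $E$ the exceptional divisor. Then
$$
\Delta_{aH-cE}=\Big\{(v_0,\dots,v_n)\in\R_{\ge0}^{n+1}\ \Big|\ \sum v_i=a,\quad v_0+v_i\ge c\ \ (1\le i\le k)\Big\}.
$$
This is nonempty exactly on the cone spanned by $E$ and $H-E$. It is a point on both boundary rays, so both ends of the link are Fano varieties. Deleting monomials gives
$$
f^{E}=x_0+\dots+x_n,\qquad f^{H-E}=x_1+\dots+x_n+\frac{x_1+\dots+x_k}{x_1\cdots x_n}.
$$
The first is the mirror of $\PP^n$. The second is a toric Landau-Ginzburg model of the other end, which is a hypersurface of degree $k$ in $\PP(1^{n+1},k-1)$. Its period is
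$$
\sum_{j\ge0}\frac{(nj)!\,(kj)!}{(j!)^{n+1}\,((k-1)j)!}\,t^{nj}.
$$
\end{example}

\begin{thebibliography}{GHKK}

\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[dFH]{dFH} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011).

\bibitem[GM]{GM} S. Galkin and G. Mikhalkin, \emph{Singular symplectic spaces and holomorphic membranes}, Eur. J. Math. 8 (2022).

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[HM]{HM} C. Hacon and J. McKernan, \emph{The Sarkisov program}, J. Algebraic Geom. 22 (2013).

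\bibitem[HS25]{HS25} Y. He and A. Sheshmani, \emph{Geography of Landau-Ginzburg models and threefold syzygies}, preprint (2025).

\bibitem[HS26]{HS26} Y. He and A. Sheshmani, \emph{Toric Landau-Ginzburg models in threefold divisorial contractions}, arXiv:2605.20126.

\bibitem[HSY]{HSY} Y. He, A. Sheshmani and S.-T. Yau, \emph{Quantum periods and threefold flips}, arXiv:2611.19506.

\bibitem[Joh]{Joh} S. Johnston, \emph{Quantum periods, toric degenerations and intrinsic mirror symmetry}, preprint (2025).

\bibitem[KY]{KY} S. Keel and T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. 198 (2023).

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Man]{Man} T. Mandel, \emph{Fano mirror periods from the Frobenius structure conjecture}, preprint (2019).

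\bibitem[NNU]{NNU} T. Nishinou, Y. Nohara and K. Ueda, \emph{Toric degenerations of Gelfand-Cetlin systems and potential functions}, Adv. Math. 224 (2010).

\bibitem[OAI]{OAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint (2026).

\bibitem[PS]{PS} Yu. Prokhorov and V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009).

\bibitem[RW]{RW} K. Rietsch and L. Williams, \emph{Newton-Okounkov bodies, cluster duality, and mirror symmetry for Grassmannians}, Duke Math. J. 168 (2019).

\bibitem[Ton]{Ton} D. Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau-Ginzburg potentials}, arXiv:1801.06921.

\bibitem[Tot]{Tot} B. Totaro, \emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom. 21 (2012).

\bibitem[Wu]{Wu} J. Wu, \emph{Point descendants and symplectic deformations}, arXiv:2612.42605.

\end{thebibliography}

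\end{document}
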